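\documentclass{amsart}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ou}{\overline{\mathbf{u}}}
\newcommand{\ov}{\overline{\mathbf{v}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[2]{\langle #1 \rangle_{#2}}

\begin{document}
\title[Critical Itineraries: a Short Proof]{A Short Proof of the Characterization of Critical Itineraries for Constant Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnsley, Steiner and Vince determined which pairs of binary words are the critical itineraries of an expanding interval map with constant slope and one discontinuity.
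A~short, self-contained proof of their theorem is given, which treats positive and negative slopes together.
It rests on a linear recursion for the rank of a prefix and on an estimate for Lipschitz functions.
\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Deciding which symbolic sequences come from a given family of interval maps is an old problem.
For the expansions of~$1$ in a positive base it was solved by Parry~\cite{P1}, and for the negative bases of Ito and Sadahiro~\cite{IS} by Steiner~\cite{St}.
For continuous maps it is part of the kneading theory of Milnor and Thurston~\cite{MT}.
This paper concerns maps with two affine branches of equal slope, which are the piecewise linear models of Lorenz maps.

For real numbers $\beta, p$ with $|\beta| > 1$, the \textbf{generalized $\beta$-transformation} $f_{\beta,p}$ comes in two versions, which differ only at~$p$:
\[
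f_-(x) := \begin{cases} \beta x & \text{if}\ x \le p, \\ \beta (x-1) & \text{if}\ x > p, \end{cases}
\qquad
f_+(x) := \begin{cases} \beta x & \text{if}\ x < p, \\ \beta (x-1) & \text{if}\ x \ge p. \end{cases}
\]
The parameters of interest are
\begin{equation} \label{e:par}
\beta > 1,\ 1 \le p \le \frac{1}{\beta-1}, \quad \text{or} \quad \beta < -1,\ \frac{\beta^2+\beta-1}{\beta^2-1} \le p \le \frac{1}{\beta^2-1}.
\end{equation}
The \textbf{itinerary} $\tau_\pm(x) = c_0 c_1 \cdots$ lists the branches used along the orbit of~$x$; its letters $c_n \in \{0,1\}$ are given by
\begin{equation} \label{e:orbit}
f_\pm^{n+1}(x) = \beta\, \big(f_\pm^n(x) - c_n\big).
\end{equation}
The words $\tau_-(p)$ and $\tau_+(p)$, in this order, are the \textbf{critical itineraries} of~$f_{\beta,p}$.

Barnsley, Steiner and Vince~\cite{BSV} characterized the pairs of critical itineraries by three conditions, recalled in Section~\ref{sec:adm}.
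Their theorem is stated in Section~\ref{sec:main} and proved in full in Section~\ref{sec:proof}.
The proof needs no description of the set of all itineraries, no theorem on entropy, and no case distinction by parity.
Earlier work, and the ideas taken from it, are discussed in Section~\ref{sec:earlier}.

\section{Admissible pairs of words} \label{sec:adm}

The terminology is that of~\cite{BSV}.
Let $\Omega = \{0,1\}^\omega$, with the shift $S(c_0 c_1 \cdots) = c_1 c_2 \cdots$.
Given a sign $\eps \in \{1,-1\}$, write $\bc < \bd$ if $\bc \ne \bd$ and $\eps^n (d_n - c_n) > 0$ at the first index~$n$ where the two words differ.
This is the \textbf{lexicographic} order for $\eps = 1$ and the \textbf{alternating lexicographic} order for $\eps = -1$.
Finite words of equal length are compared in the same way, and intervals such as $(\ba,\bb)$ and $(\ba,\bb]$ are taken in~$\Omega$.
The shift maps each of the intervals $0\,\Omega$ and $1\,\Omega$ bijectively onto~$\Omega$, preserving the order if $\eps = 1$ and reversing it if $\eps = -1$.
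For non-empty finite words $\bu, \bv$, we write $\ou = \bu\bu\bu\cdots$, and $\{\bu,\bv\}^\omega$ for the set of their infinite concatenations.

For $I \subseteq \Omega$, let $\Omega^I$ be the set of words $\bc$ with $S^n \bc \notin I$ for all $n \ge 0$.
If $X = \Omega^I$, then the sets $X_n$ of length~$n$ prefixes of words in~$X$ satisfy $|X_{m+n}| \le |X_m|\,|X_n|$.
By Fekete's lemma on submultiplicative sequences, the \textbf{exponential growth rate}
\begin{equation} \label{e:g}
g(X) := \lim_{n\to\infty} |X_n|^{1/n} = \inf_{n \ge 1} |X_n|^{1/n}
\end{equation}
exists.
Note that, for $\ba \in 0\,\Omega$, $\bb \in 1\,\Omega$ and $\bc \in \Omega^{(\ba,\bb)}$,
\begin{equation} \label{e:sides}
\bc \le \ba \ \text{ if } c_0 = 0, \qquad \bc \ge \bb \ \text{ if } c_0 = 1.
\end{equation}

\begin{definition} \label{d:adm}
Let $\ba \in 0\,\Omega$ and $\bb \in 1\,\Omega$.
The pair $(\ba;\bb)$ is \textbf{admissible} if it satisfies the following conditions.
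\begin{enumerate}
\itemsep1ex
\item \label{i:1}
$\ba \in \Omega^{(\ba,\bb]}$ and $\bb \in \Omega^{[\ba,\bb)}$.
\item \label{i:2}
$g\big(\Omega^{(\ba,\bb)}\big) > 1$.
\item \label{i:3}
Whenever $\bu, \bv$ are finite words, starting with $0$ and~$1$ respectively, such that $\ba, \bb \in \{\bu,\bv\}^\omega$, the pair $(\ou;\ov)$ satisfies~(\ref{i:1}), and $g\big(\Omega^{(\ou,\ov)}\big) = g\big(\Omega^{(\ba,\bb)}\big)$, we have $(\ba;\bb) = (\ou;\ov)$.
\end{enumerate}
One says \textbf{lex-admissible} when $\eps = 1$ and \textbf{alt-admissible} when $\eps = -1$.
\end{definition}

The \textbf{value} of $\bc \in \Omega$ in a real base~$\gamma$ with $|\gamma| > 1$ is
\[
\val{\bc}{\gamma} := \sum_{n=0}^\infty c_n \gamma^{-n} = c_0 + \frac{\val{S\bc}{\gamma}}{\gamma}.
\]

\section{Main result} \label{sec:main}

The result to be proved is \cite[Theorem~1]{BSV}.

\begin{theorem}[Barnsley, Steiner, Vince] \label{t:main}
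The pairs of critical itineraries of the maps $f_{\beta,p}$, with $\beta, p$ as in~\eqref{e:par}, are exactly the lex-admissible pairs for $\beta > 1$, and exactly the alt-admissible pairs for $\beta < -1$.

Moreover, if $\ba, \bb$ are the critical itineraries of such a map, then
\[
|\beta| = g\big(\Omega^{(\ba,\bb)}\big), \qquad p = \val{\ba}{\beta} = \val{\bb}{\beta},
\]
and $\val{\ba}{\gamma} \ne \val{\bb}{\gamma}$ for every real $\gamma$ of the same sign as~$\beta$ with $|\gamma| > |\beta|$.
\end{theorem}

The proof looks at the equation $\val{\ba}{\eps s} = \val{\bb}{\eps s}$ from two sides.
Its largest solution $s > 1$ is the growth rate, by Lemma~\ref{l:rank}.
For critical itineraries, the largest solution is~$|\beta|$, by Lemmas~\ref{l:it} and~\ref{l:root}.
Condition~(\ref{i:3}) then accounts for the choice of branch when an orbit returns to~$p$.

\begin{example}
For $\beta = (1+\sqrt5)/2$ and $p = 1$, the critical itineraries are $\ba = \overline{01}$ and $\bb = 1\overline{0}$.
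The equation reads $s/(s^2-1) = 1$, and $\Omega^{(\ba,\bb)}$ consists of the words without a factor~$011$.
Both the solution $s > 1$ and the growth rate equal~$\beta$.
\end{example}

\section{From critical itineraries to admissible pairs and back} \label{sec:proof}

\subsection{Order of itineraries}

\begin{lemma} \label{l:it}
Let $\beta, p$ satisfy~\eqref{e:par}, $\eps = \operatorname{sgn}\beta$, $\ba = \tau_-(p)$ and $\bb = \tau_+(p)$.
Then $(\ba;\bb)$ satisfies~\textup{(\ref{i:1})}, and
\[
f_-^n(p) = \val{S^n \ba}{\beta}, \qquad f_+^n(p) = \val{S^n \bb}{\beta} \qquad (n \ge 0).
\]
\end{lemma}

\begin{proof}
Let $J$ be the smallest interval containing all values in base~$\beta$, that is, $\big[0, \frac{\beta}{\beta-1}\big]$ if $\beta > 1$ and $\big[\frac{\beta}{\beta^2-1}, \frac{\beta^2}{\beta^2-1}\big]$ if $\beta < -1$.
Its subintervals $J/\beta$ and $1 + J/\beta$ contain its left and right endpoint, respectively, and \eqref{e:par} says precisely that
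\begin{equation} \label{e:J}
p \in (J/\beta) \cap (1 + J/\beta).
\end{equation}
Hence $f_\pm(J) \subseteq J$.
Orbits in~$J$ are therefore bounded, and iterating~\eqref{e:orbit} gives $x = \val{\tau_\pm(x)}{\beta}$ for $x \in J$.
The two formulas follow.

Let $x < y$ be points of~$J$ with itineraries $\bc$ and~$\bd$, each taken under either of the maps~$f_\pm$.
These words have different values, so they first differ at some index~$n$.
The $n$th iterates $x', y'$ of $x, y$ satisfy $y' - x' = \beta^n (y-x)$, which has sign~$\eps^n$.
The iterate with letter~$0$ is at most~$p$ and the other is at least~$p$, so $d_n - c_n$ has this sign too.
Thus $\bc < \bd$.

In particular, $S^n \ba < \ba$, $S^n \ba = \ba$ or $S^n \ba > \bb$, according as $f_-^n(p)$ is less than, equal to or greater than~$p$.
Likewise $S^n \bb < \ba$, $S^n \bb = \bb$ or $S^n \bb > \bb$.
This is~(\ref{i:1}).
\end{proof}

\subsection{Ranks and values}

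The next lemma is about words only.
The point of its proof is that the generating function of the ranks of the prefixes of a word is an affine function of the value of that word.

\begin{lemma} \label{l:rank}
Let $\ba \in 0\,\Omega$ and $\bb \in 1\,\Omega$ satisfy~\textup{(\ref{i:1})}, and put $X = \Omega^{(\ba,\bb)}$, $g = g(X)$.
Then $\val{\ba}{\eps s} < \val{\bb}{\eps s}$ for all $s > g$.
If $g > 1$, then $\val{\ba}{\eps g} = \val{\bb}{\eps g}$, and $\val{\cdot}{\eps g}$ is non-decreasing on~$X$.
\end{lemma}

\begin{proof}
By~(\ref{i:1}) we have $\ba, \bb \in X$, so $g \ge 1$.
Fix $s > g$ and put $\gamma = \eps s$.
For $\bc \in X$, let $r_n(\bc)$ be the number of words in~$X_n$ that are smaller than $c_0 \cdots c_{n-1}$, and let
\[
R(\bc) := \sum_{n=1}^\infty r_n(\bc)\, s^{-n}.
\]
The function $R$ is non-decreasing on~$X$, and it is bounded because $s > g$.
For $\bc \le \bd$ in~$X$, the set $X \cap [\bc,\bd]$ has exactly $r_n(\bd) - r_n(\bc) + 1$ prefixes of length~$n$.

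Suppose that moreover $c_0 = d_0$.
By~\eqref{e:sides}, $[\bc,\bd]$ does not meet $(\ba,\bb)$, so a word of $[\bc,\bd]$ lies in~$X$ if and only if its shift does.
Deleting the common first letter therefore maps $X \cap [\bc,\bd]$ onto the part of~$X$ in the closed interval with endpoints $S\bc$ and~$S\bd$.
Counting prefixes, we get
\[
r_{n+1}(\bd) - r_{n+1}(\bc) = \eps\, \big(r_n(S\bd) - r_n(S\bc)\big) \qquad (n \ge 0),
\]
where $r_0 = 0$.
Summation gives $R(\bd) - R(\bc) = \big(R(S\bd) - R(S\bc)\big)/\gamma$.
In other words, $R(\bc) - R(S\bc)/\gamma$ depends only on~$c_0$.
Write it as $A + B c_0$ and iterate:
\begin{equation} \label{e:affine}
R(\bc) = \frac{A\gamma}{\gamma-1} + B\, \val{\bc}{\gamma} \qquad (\bc \in X).
\end{equation}

We apply~\eqref{e:affine} to two pairs of words.
The first consists of the least and the greatest word of~$\Omega$, namely $\overline{0}, \overline{1}$ if $\eps = 1$ and $\overline{01}, \overline{10}$ if $\eps = -1$.
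The shift permutes these two words, so they lie in~$X$, and their values differ by $\sum_{n \ge 0} s^{-n}$.
The second pair is $\ba, \bb$, for which $r_n(\bb) - r_n(\ba) = 1$ for all $n \ge 1$ since $X \cap [\ba,\bb] = \{\ba,\bb\}$.
Taking differences in each pair, we obtain
\begin{equation} \label{e:two}
\sum_{n=1}^\infty \big(|X_n| - 1\big)\, s^{-n} = B\, \frac{s}{s-1},
\qquad
\frac{1}{s-1} = B\, \big(\val{\bb}{\gamma} - \val{\ba}{\gamma}\big).
\end{equation}
As $|X_1| = 2$, the first equation shows that $B > 0$.
Hence $\val{\ba}{\gamma} < \val{\bb}{\gamma}$ by the second, and $\val{\cdot}{\gamma}$ is non-decreasing on~$X$ by~\eqref{e:affine}.

If $g > 1$, let $s \downarrow g$.
Values depend continuously on the base, so $\val{\cdot}{\eps g}$ is non-decreasing on~$X$.
Since $|X_n| \ge g^n$ by~\eqref{e:g}, the first equation in~\eqref{e:two} gives $B \to \infty$, and then the second gives $\val{\ba}{\eps g} = \val{\bb}{\eps g}$.
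\end{proof}

\subsection{Bases larger than the slope}

\begin{lemma} \label{l:root}
Let $\beta, p$ satisfy~\eqref{e:par}, $\ba = \tau_-(p)$ and $\bb = \tau_+(p)$.
Then $\val{\ba}{\gamma} \ne \val{\bb}{\gamma}$ for every real $\gamma$ with $|\gamma| > |\beta|$.
\end{lemma}

\begin{proof}
Suppose that $|\gamma| > |\beta|$ and $\val{\ba}{\gamma} = \val{\bb}{\gamma}$.
The orbits $x_n = f_-^n(p)$ and $y_n = f_+^n(p)$ are bounded by Lemma~\ref{l:it}.
For locally bounded $F \colon \mathbb{R} \to \mathbb{R}$, put
\[
\Lambda(F) := \sum_{n=0}^\infty \gamma^{-n} \big(F(x_n) - F(y_n)\big).
\]
The supremum $M$ of $|\Lambda(F)|$ over all $1$-Lipschitz functions~$F$ is finite.

Given a $1$-Lipschitz function~$F$, remove the jump of $F \circ f_\pm$ by setting
\[
G(x) := \begin{cases} F(\beta x) - F(\beta p) & \text{if}\ x \le p, \\ F(\beta(x-1)) - F(\beta(p-1)) & \text{if}\ x \ge p. \end{cases}
\]
Both expressions vanish at~$p$, so $G$ is $|\beta|$-Lipschitz.
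With $\kappa := F(\beta(p-1)) - F(\beta p)$, we have
\[
F(x_{n+1}) = G(x_n) + F(\beta p) + \kappa\, a_n, \qquad F(y_{n+1}) = G(y_n) + F(\beta p) + \kappa\, b_n.
\]
Subtract, multiply by~$\gamma^{-n}$ and sum over $n \ge 0$.
Since $x_0 = y_0$, the result is
\[
\gamma\, \Lambda(F) = \Lambda(G) + \kappa\, \big(\val{\ba}{\gamma} - \val{\bb}{\gamma}\big) = \Lambda(G).
\]
Thus $|\gamma|\, M \le |\beta|\, M$, so $M = 0$ and $\Lambda$ vanishes on all Lipschitz functions.

The indicator function $\chi$ of $(p,\infty)$ is a pointwise limit of Lipschitz functions with values in $[0,1]$, hence $\Lambda(\chi) = 0$ by dominated convergence.
But $\chi(x_n) = a_n$, while $\chi(y_n) = b_n$ if $y_n \ne p$ and $\chi(y_n) = b_n - 1$ if $y_n = p$.
Therefore
\[
\Lambda(\chi) = \val{\ba}{\gamma} - \val{\bb}{\gamma} + \sum_{n:\, y_n = p} \gamma^{-n} = \sum_{n:\, y_n = p} \gamma^{-n}.
\]
This sum is $1/(1-\gamma^{-\ell})$ if $p$ has least period~$\ell$ under~$f_+$, and $1$ if $p$ is not periodic.
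It is not zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\emph{Critical itineraries are admissible.}
Let $\beta, p$ satisfy~\eqref{e:par}, $\eps = \operatorname{sgn}\beta$, $\ba = \tau_-(p)$, $\bb = \tau_+(p)$ and $g = g\big(\Omega^{(\ba,\bb)}\big)$.
Lemma~\ref{l:it} gives~(\ref{i:1}) and $\val{\ba}{\beta} = p = \val{\bb}{\beta}$.
The first assertion of Lemma~\ref{l:rank} now forces $g \ge |\beta| > 1$.
By the second, $\val{\ba}{\eps g} = \val{\bb}{\eps g}$, so $g \le |\beta|$ by Lemma~\ref{l:root}.
This proves~(\ref{i:2}) and, with Lemma~\ref{l:root}, the second paragraph of the theorem.

Let $\bu, \bv$ be as in~(\ref{i:3}).
By Lemma~\ref{l:rank} for the pair $(\ou;\ov)$, the words $\ou$ and~$\ov$ have the same value~$q$ in base~$\beta$.
Hence
\[
\val{\bw\bc}{\beta} - q = \beta^{-|\bw|} \big(\val{\bc}{\beta} - q\big) \qquad (\bw \in \{\bu,\bv\},\ \bc \in \Omega),
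\]
where $|\bw|$ is the length of~$\bw$.
By iteration, all words in $\{\bu,\bv\}^\omega$ have value~$q$.
As $\ba$ starts with~$0$, its first block is~$\bu$, so $f_-^{|\bu|}(p) = \val{S^{|\bu|}\ba}{\beta} = q = \val{\ba}{\beta} = p$.
Thus $\ba = \ou$, and in the same way $\bb = \ov$.
This proves~(\ref{i:3}).

\medskip
\emph{Admissible pairs are critical itineraries.}
Let $(\ba;\bb)$ be admissible for the sign~$\eps$, and put $X = \Omega^{(\ba,\bb)}$, $\beta = \eps\, g(X)$.
By Lemma~\ref{l:rank}, $\ba$ and $\bb$ have the same value~$p$ in base~$\beta$.
Since $a_0 = 0$ and $b_0 = 1$, this value satisfies~\eqref{e:J}, that is,~\eqref{e:par}.

For $\bc \in X$, the numbers $t_n = \val{S^n \bc}{\beta}$ satisfy $t_{n+1} = \beta (t_n - c_n)$.
By~\eqref{e:sides} and the monotonicity in Lemma~\ref{l:rank}, we have $c_n = 0$ if $t_n < p$ and $c_n = 1$ if $t_n > p$.
So $\bc$ codes an orbit of~$f_{\beta,p}$, except that either branch may be used at each visit to~$p$.

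Let $P := \{\bc \in X : \val{\bc}{\beta} = p\}$, so that $\ba, \bb \in P$.
If $p$ is periodic under~$f_-$, write $\tau_-(p) = \ou$, where $|\bu|$ is the least period of~$p$.
Define $\bv$ from~$f_+$ in the same way.
Following the orbit coded by $\bc \in P$ until it first returns to~$p$, we see that
\begin{equation} \label{e:P}
\begin{aligned}
P \cap 0\,\Omega & \subseteq \bu P \ \text{ if $p$ is $f_-$-periodic}, & P \cap 0\,\Omega & \subseteq \{\tau_-(p)\} \ \text{ otherwise}, \\
P \cap 1\,\Omega & \subseteq \bv P \ \text{ if $p$ is $f_+$-periodic}, & P \cap 1\,\Omega & \subseteq \{\tau_+(p)\} \ \text{ otherwise}.
\end{aligned}
\end{equation}

If $p$ is periodic under both maps, then iterating~\eqref{e:P} gives $\ba, \bb \in \{\bu,\bv\}^\omega$.
By the first half of the proof, the critical itineraries $\ou, \ov$ satisfy~(\ref{i:1}) and $g\big(\Omega^{(\ou,\ov)}\big) = |\beta| = g(X)$.
Hence $(\ba;\bb) = (\ou;\ov)$ by~(\ref{i:3}).

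Otherwise, say $p$ is not periodic under~$f_-$; the case of $f_+$ is symmetric.
By~\eqref{e:P}, $\ba = \tau_-(p)$, and no other word of~$P$ starts with~$0$.
No shift of~$\bb$ equals~$\ba$, by~(\ref{i:1}), so every shift of~$\bb$ that lies in~$P$ starts with~$1$.
The orbit coded by~$\bb$ thus follows $f_+$ at every visit to~$p$, which means that $\bb = \tau_+(p)$.
\qed

\section{Lorenz maps and kneading theory} \label{sec:earlier}

The closest earlier work is the original proof in~\cite{BSV}, which is organized in seven lemmas.
Lemmas~1 and~2 there determine the set of all itineraries of~$f_\pm$, separately for the two signs and with exceptional cases for odd periods.
The equality $g = |\beta|$ is then obtained from a quoted entropy formula.
In the present proof, only the standard comparison of itineraries is kept from that part (our Lemma~\ref{l:it}), and Lemma~\ref{l:root} makes the rest unnecessary.
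Lemma~3 of~\cite{BSV} is proved by constructing, for each of the two orders, the successor of every word of~$X_n$.
Monotonicity of the value is then derived in Lemmas~4 and~5 by a continuation argument starting from bases of modulus greater than~$2$.
The single formula~\eqref{e:affine} takes the place of these three lemmas; eliminating $B$ from~\eqref{e:two} recovers the power series identities of~\cite{BSV}.
Our treatment of condition~(\ref{i:3}) is a rearrangement of their Lemmas~6 and~7.

The idea of measuring an interval by a generating function of lap numbers, and passing to the radius of convergence to get a model of constant slope, is due to Milnor and Thurston~\cite{MT}.
In~\cite{GH}, Glendinning and Hall relate the entropy of a Lorenz map to the first zero of its kneading series; see also~\cite{BHV}.
In~\cite{RT}, Rugh and Tan treat discontinuous maps with weights, and obtain piecewise linear models for parameters inside the radius of convergence as well.
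Lemma~\ref{l:rank} is a version of this construction for words, with no underlying map.

The functional in Lemma~\ref{l:root} also has a classical source.
For Lipschitz~$F$, we have $\Lambda(F) = \int F' h$ with
\[
h = \sum_{n=0}^\infty \gamma^{-n} \big(\mathbf{1}_{(-\infty,x_n)} - \mathbf{1}_{(-\infty,y_n)}\big).
\]
For $\gamma = \beta > 1$ this is, up to normalization, Parry's invariant density~\cite{P2}.
The inequality $|\gamma|\,M \le |\beta|\,M$ is the $L^1$ bound for the transfer operator, written in dual form.
The connection between eigenvalues of transfer operators and zeta functions or kneading determinants is well known; see Hofbauer and Keller~\cite{HK} and Rugh~\cite{Ru}.

For topologically expansive increasing Lorenz maps, Hubbard and Sparrow~\cite{HS} characterize the kneading invariants by condition~(\ref{i:1}) alone.
In~\cite{Gl}, Glendinning gives a criterion for an expanding Lorenz map to be conjugate to a map of constant slope; see also~\cite{DS}.
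In~\cite{DSS}, Ding, Steiner and Sun prove an analogue of the Hubbard--Sparrow theorem for decreasing branches.
The last two papers quote \cite[Lemma~3]{BSV} for the relation between the growth rate and the kneading series.
None of the results mentioned in this section is used in Section~\ref{sec:proof}.

\end{document}
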